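\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Boundedness of bilinear Fourier integral operators]{A short proof of the boundedness of certain bilinear Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach that a bilinear Fourier integral operator maps $L^2\times L^2$ to $L^1$ when its amplitude lies in $S^0_{1,0}(n,2)$ and its phase is a sum of two strongly non-degenerate phases of class $\Phi^2$. The tools are the linear $L^2$ estimate, Poincar\'e's inequality and the $L^2$ bound for the dyadic maximal function. No symbolic calculus, Carleson measures or earlier bilinear estimates are used.
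\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \emph{bilinear Fourier integral operators}
\[
T^{\varphi_1,\varphi_2}_\sigma(f,g)(x)=(2\pi)^{-2n}\iint \sigma(x,\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{i\varphi_1(x,\xi)+i\varphi_2(x,\eta)}\dd\xi\dd\eta,
\]
where $f$ and $g$ are Schwartz functions on $\R^n$, $n\geq1$, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. One calls $\sigma$ the \emph{amplitude} and $\varphi_1,\varphi_2$ the \emph{phases}.

When both phases equal $x\cdot\xi$, these are the bilinear pseudodifferential operators of R.~Coifman and Y.~Meyer \cite{CM}. For more general phases, local estimates were obtained by L.~Grafakos and M.~Peloso \cite{GP} and global ones by S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS}. On $L^2\times L^2$, the latter estimates require an amplitude of negative order $m$, in the following sense.

\begin{defn}
Let $m\in\R$, $0\leq\delta<1$ and $d\in\{1,2\}$. The class $S^m_{1,\delta}(n,d)$ consists of the functions $\sigma\in\mathcal C^\infty(\R^n\times\R^{dn})$ such that, for all multi-indices $\alpha$ and $\beta$,
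\[
|\partial_\Xi^\alpha\partial_x^\beta\sigma(x,\Xi)|\leq C_{\alpha,\beta}(1+|\Xi|)^{m-|\alpha|+\delta|\beta|}.
\]
\end{defn}

The hypotheses on the phases come from the work of D.~Dos Santos Ferreira and W.~Staubach \cite{DS}.

\begin{defn}
A real-valued $\varphi\in\mathcal C^\infty(\R^n\times(\R^n\setminus\{0\}))$ is of class $\Phi^2$ if $\varphi(x,t\xi)=t\varphi(x,\xi)$ for $t>0$ and
\begin{equation}\label{phase}
|\partial_\xi^\alpha\partial_x^\beta\varphi(x,\xi)|\leq C_{\alpha,\beta}|\xi|^{1-|\alpha|}\qquad\text{whenever }|\alpha|+|\beta|\geq2.
\end{equation}
It is strongly non-degenerate if $|\det\partial^2_{x,\xi}\varphi|$ is bounded below by a positive constant.
\end{defn}

We shall need one fact about the corresponding \emph{linear} operators
\[
T^\varphi_a(f)(x)=(2\pi)^{-n}\int a(x,\xi)\widehat f(\xi)e^{i\varphi(x,\xi)}\dd\xi.
\]
It is the case $\rho=1$ of the $L^2$ theorem in \cite{DS} (Theorem 2.2.6 in the preprint numbering). Except in a closing remark, we only use $\delta=0$.

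\begin{thm}\label{linear}
Let $0\leq\delta<1$, let $a\in S^0_{1,\delta}(n,1)$ and let $\varphi\in\Phi^2$ be strongly non-degenerate. Then $T^\varphi_a$ is bounded on $L^2(\R^n)$.
\end{thm}

Our purpose is to give a simpler proof of the bilinear end-point estimate of S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach \cite{RRS1} (see also \cite{RRS3}).

\begin{thm}\label{main}
Let $\sigma\in S^0_{1,0}(n,2)$ and let $\varphi_1,\varphi_2\in\Phi^2$ be strongly non-degenerate. There is a constant $C$ such that all Schwartz functions $f$ and $g$ satisfy
\[
\|T^{\varphi_1,\varphi_2}_\sigma(f,g)\|_{L^1(\R^n)}\leq C\|f\|_{L^2(\R^n)}\|g\|_{L^2(\R^n)}.
\]
\end{thm}

The proof in \cite{RRS1} moves frequency cut-offs through linear Fourier integral operators. This takes a parameter-dependent asymptotic expansion of the composition, the linear $L^2$ theorem for amplitudes of type $(0,0)$, and quadratic estimates for commutators. The remaining main term is bounded with Carleson measures and a quadratic $T(1)$-theorem, and the low frequencies with a theorem on rough amplitudes. The work closest to ours is the later paper \cite{RRS2} by the same authors, on amplitudes compactly supported in $x$. There the main term is reduced to a paraproduct composed with two linear operators, again through commutators and the composition formula. The improvement for other exponents by T.~Kato, A.~Miyachi and N.~Tomita \cite{KMT} takes the $L^2\times L^2$ case from \cite{RRS2}.

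Here no composition is computed. In Section \ref{sec2} we set the smaller frequency variable equal to zero in the amplitude, at the cost of an absolutely summable error. This leaves a triangular sum of products of linear operators. In Section \ref{sec3} a single differentiation of $e^{i\varphi}$ shows that each factor is concentrated near one scale of the dyadic martingale. The triangular sum is then a geometrically convergent series of martingale paraproducts, which we estimate by summation by parts.

The individual devices have precedents. Separating variables by Fourier inversion goes back to \cite{CM} and is also used in \cite{RRS1}. Expanding a symbol in its smaller variable is standard in the theory of paraproducts; see, for example, C.~Muscalu \cite{M}. Smooth and martingale decompositions are compared by R.~Jones, A.~Seeger and J.~Wright \cite{JSW}, and V.~Kova\v{c} \cite{K} uses this to transfer paraproduct estimates. Lemma \ref{martingale} is a classical consequence of B.~Davis's inequality \cite{D}. We prove it directly by dividing by an increasing predictable weight, a device found in A.~Garsia \cite{G} and R.~Getoor and M.~Sharpe \cite{GS}.

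We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The notation $A\lesssim B$ means $A\leq CB$, with $C$ depending only on $n$, the amplitudes, the phases and a fixed cut-off function.

\section{The Proof of Theorem \ref{main}}\label{sec2}

Fix a smooth, radial, radially non-increasing function $\theta$ with $\theta(\xi)=1$ for $|\xi|\leq1$ and $\theta(\xi)=0$ for $|\xi|\geq2$. Put $\psi_0=\theta$ and, for $k\geq1$, put $\psi_k(\xi)=\theta(2^{-k}\xi)-\theta(2^{1-k}\xi)$, which is supported in $2^{k-1}\leq|\xi|\leq2^{k+1}$. Define $f_k$ and $g_j$ by $\widehat{f_k}=\psi_k\widehat f$ and $\widehat{g_j}=\psi_j\widehat g$. The $\psi_k$ are non-negative and sum to one, so
\begin{equation}\label{orth}
\sum_{k\geq0}\|f_k\|_2^2\leq\|f\|_2^2\qquad\text{and}\qquad\sum_{j\geq0}\|g_j\|_2^2\leq\|g\|_2^2.
\end{equation}

Write $T=T^{\varphi_1,\varphi_2}_\sigma$. We first show that $T(f_k,g_j)$ is nearly a product. As the notation suggests, $T^\varphi_1$ is the linear operator with amplitude identically one.

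\begin{lem}\label{freeze}
Let $b(x,\eta)=\sigma(x,0,\eta)$, which belongs to $S^0_{1,0}(n,1)$. For $0\leq k\leq j$,
\[
\|T(f_k,g_j)-T_1^{\varphi_1}(f_k)\,T_b^{\varphi_2}(g_j)\|_1\lesssim2^{k-j}\|f_k\|_2\|g_j\|_2.
\]
\end{lem}

\begin{proof}
Let $\chi_0(\xi)=\theta(\xi/2)$, and let $\chi_k(\xi)=\theta(\xi/2)-\theta(4\xi)$ for every $k\geq1$. Then $\chi_k(2^{-k}\xi)=1$ on the support of $\psi_k$. Consider
\begin{align*}
\tau(x,\xi,\eta)&=\chi_k(\xi)\chi_j(\eta)\big(\sigma(x,2^k\xi,2^j\eta)-\sigma(x,0,2^j\eta)\big)\\
&=2^k\chi_k(\xi)\chi_j(\eta)\int_0^1\xi\cdot(\nabla_\xi\sigma)(x,2^kt\xi,2^j\eta)\dd t.
\end{align*}
On its support we have $|\xi|,|\eta|\leq4$ and $1+2^j|\eta|\geq2^{j-2}$, so the integrand is $O(2^{-j})$. Each derivative in $\xi$ or $\eta$ that falls on $\nabla_\xi\sigma$ costs at most $2^j$ by the chain rule and gains $O(2^{-j})$ from the estimates on $\sigma$. Thus every $(\xi,\eta)$-derivative of $\tau$ is $O(2^{k-j})$, uniformly in $x$, $k$ and $j$. By Fourier inversion,
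\[
\tau(x,\xi,\eta)=\iint K(x,y,z)e^{iy\cdot\xi+iz\cdot\eta}\dd y\dd z,\qquad|K(x,y,z)|\lesssim\frac{2^{k-j}}{(1+|y|+|z|)^{2n+1}}.
\]
The difference in the statement is the bilinear operator with amplitude $\tau(x,2^{-k}\xi,2^{-j}\eta)$ applied to $(f_k,g_j)$. It therefore equals
\[
\iint K(x,y,z)\,T_1^{\varphi_1}\big(f_k(\cdot+2^{-k}y)\big)(x)\,T_1^{\varphi_2}\big(g_j(\cdot+2^{-j}z)\big)(x)\dd y\dd z.
\]
Insert the bound for $K$ and integrate in $x$ first. The lemma follows from the Cauchy--Schwarz inequality, Theorem \ref{linear} and the translation invariance of the $L^2$-norm.
\end{proof}

The products are summed by the next theorem, whose proof occupies Section \ref{sec3}.

\begin{thm}\label{triangle}
Let $a,b\in S^0_{1,0}(n,1)$ and let $\varphi_1,\varphi_2\in\Phi^2$ be strongly non-degenerate. Then, uniformly in $N$,
\[
\Big\|\sum_{0\leq k<j\leq N}T_a^{\varphi_1}(f_k)\,T_b^{\varphi_2}(g_j)\Big\|_1\lesssim\|f\|_2\|g\|_2.
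\]
\end{thm}

To deduce Theorem \ref{main}, let $S_N=\sum_{0\leq k,j\leq N}T(f_k,g_j)$. Replace each term with $k\leq j$ by the product in Lemma \ref{freeze}. By the Cauchy--Schwarz inequality and \eqref{orth}, the total error in $L^1$ is at most a constant times
\[
\sum_{d\geq0}2^{-d}\sum_{k\geq0}\|f_k\|_2\|g_{k+d}\|_2\leq2\|f\|_2\|g\|_2.
\]
By Theorem \ref{linear}, the products with $k=j$ contribute at most a constant times $\sum_k\|f_k\|_2\|g_k\|_2\leq\|f\|_2\|g\|_2$. The sum of the products with $k<j$ is bounded by Theorem \ref{triangle}. The terms with $k>j$ are treated like those with $k<j$, after exchanging $(f,\xi,\varphi_1)$ and $(g,\eta,\varphi_2)$. Hence $\|S_N\|_1\lesssim\|f\|_2\|g\|_2$ uniformly in $N$. Since $S_N\to T(f,g)$ pointwise by dominated convergence, Fatou's lemma gives Theorem \ref{main}.

\section{Proof of Theorem \ref{triangle}}\label{sec3}

For $l\geq0$, let $E_l$ be the operator that replaces a function by its mean on each dyadic cube of side $2^{-l}$. Put $E_l=0$ for $l<0$ and $D_l=E_l-E_{l-1}$ for $l\in\Z$. The $D_l$ are mutually orthogonal projections on $L^2(\R^n)$ whose sum is the identity. We recall Poincar\'e's inequality, summed over the cubes, and Doob's inequality for the dyadic maximal function:
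\begin{align}
\|u-E_lu\|_2&\lesssim2^{-l}\|\nabla u\|_2\qquad(l\geq0),\label{poincare}\\
\big\|\sup_l|E_lu|\big\|_2&\leq2\|u\|_2.\label{doob}
\end{align}

We also need the fact that derivatives have small means. For $l\geq0$, $1\leq p\leq n$ and smooth $u$ with $u,\nabla u\in L^2$,
\begin{equation}\label{trace}
\|E_l\partial_{x_p}u\|_2^2\lesssim2^{2l}\|u\|_2^2+2^l\|u\|_2\|\nabla u\|_2.
\end{equation}
Indeed, on an interval $I$ of length $2^{-l}$, the fundamental theorem of calculus, applied first to $u$ and then to $|u|^2$, gives
\[
|I|\,\Big|\frac1{|I|}\int_Iu'\Big|^2\leq2^{l+2}\sup_I|u|^2\leq2^{l+2}\Big(2^l\int_I|u|^2+2\int_I|u||u'|\Big).
\]
Apply this in the variable $x_p$, sum over the dyadic intervals $I$ and integrate in the other variables. Averaging in those other variables does not increase the $L^2$-norm, so \eqref{trace} follows from the Cauchy--Schwarz inequality.

Our first lemma says that $T_a^\varphi(f_k)$ is concentrated near the scale $2^{-k}$.

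\begin{lem}\label{scale}
Let $a\in S^0_{1,0}(n,1)$ and let $\varphi\in\Phi^2$ be strongly non-degenerate. For $k\geq1$ and $l\in\Z$,
\[
\|D_lT_a^\varphi(f_k)\|_2\lesssim2^{-|l-k|/2}\|f_k\|_2.
\]
\end{lem}

\begin{proof}
Let $\mathcal A^m$ be the set of amplitudes in $S^m_{1,0}(n,1)$ that vanish for $|\xi|\leq1/2$. As $k\geq1$, multiplying $a$ by $1-\theta(2\xi)$ does not change $F=T_a^\varphi(f_k)$, so we may assume $a\in\mathcal A^0$.

The matrix $\partial^2_{x,\xi}\varphi$ has bounded entries and its determinant is bounded away from zero, so its inverse is bounded too. Euler's identity $\nabla_x\varphi=(\partial^2_{x,\xi}\varphi)\xi$ then gives $|\xi|\lesssim|\nabla_x\varphi|\lesssim|\xi|$. Together with \eqref{phase}, this shows that multiplication by $\partial_{x_p}\varphi$ maps $\mathcal A^m$ to $\mathcal A^{m+1}$, and multiplication by $|\nabla_x\varphi|^{-2}$ maps $\mathcal A^m$ to $\mathcal A^{m-2}$. For $c\in\mathcal A^m$, differentiation under the integral sign yields
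\begin{equation}\label{diff}
\partial_{x_p}T_c^\varphi(f_k)=T_{\tilde c}^\varphi(f_k),\qquad\text{where }\tilde c=ic\,\partial_{x_p}\varphi+\partial_{x_p}c\in\mathcal A^{m+1}.
\end{equation}
Apply Theorem \ref{linear} to $c\langle\xi\rangle^{-m}$ and $\tilde c\langle\xi\rangle^{-m-1}$. Since $\langle\xi\rangle$ is comparable to $2^k$ on the support of $\widehat{f_k}$, Plancherel's theorem gives
\begin{equation}\label{order}
\|T_c^\varphi(f_k)\|_2\lesssim2^{km}\|f_k\|_2\qquad\text{and}\qquad\|\nabla T_c^\varphi(f_k)\|_2\lesssim2^{k(m+1)}\|f_k\|_2.
\end{equation}

If $l>k$, then \eqref{poincare} and \eqref{order} show that
\[
\|D_lF\|_2\leq\|F-E_{l-1}F\|_2\lesssim2^{-l}\|\nabla F\|_2\lesssim2^{k-l}\|f_k\|_2.
\]

If $0\leq l\leq k$, define amplitudes in $\mathcal A^{-1}$, independent of $k$ and $l$, by
\[
c_p=-\frac{ia\,\partial_{x_p}\varphi}{|\nabla_x\varphi|^2}\quad(1\leq p\leq n),\qquad c_0=-\sum_{p=1}^n\partial_{x_p}c_p,
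\]
and put $V_p=T_{c_p}^\varphi(f_k)$ for $0\leq p\leq n$. By \eqref{diff}, $F=V_0+\sum_{p=1}^n\partial_{x_p}V_p$. By \eqref{order}, $\|V_p\|_2\lesssim2^{-k}\|f_k\|_2$ and $\|\nabla V_p\|_2\lesssim\|f_k\|_2$. Hence \eqref{trace} gives
\[
\|D_lF\|_2^2\leq\|E_lF\|_2^2\lesssim\big(2^{-2k}+2^{2(l-k)}+2^{l-k}\big)\|f_k\|_2^2\lesssim2^{l-k}\|f_k\|_2^2.
\]
Finally, $D_l=0$ for $l<0$.
\end{proof}

The second lemma bounds triangular sums of martingale differences.

\begin{lem}\label{martingale}
Let $(u_l)_{l\in\Z}$ and $(v_m)_{m\in\Z}$ be sequences in $L^2(\R^n)$ with finitely many non-zero terms, such that $D_lu_l=u_l$ and $D_mv_m=v_m$. For every $d\in\Z$,
\[
\Big\|\sum_{m-l>d}u_lv_m\Big\|_1\leq(8+|d|)\Big(\sum_l\|u_l\|_2^2\Big)^{1/2}\Big(\sum_m\|v_m\|_2^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $\sum_l\|u_l\|_2^2=\sum_m\|v_m\|_2^2=1$. Changing $d$ by one adds or removes a diagonal $\sum_lu_lv_{l+q}$, whose $L^1$-norm is at most one by the Cauchy--Schwarz inequality. So it is enough to treat $d=0$.

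Choose $M$ so that all non-zero terms have indices in $[0,M]$, and let $u=\sum_lu_l$. For $0\leq m\leq M$ put
\[
U_m=\sum_{l<m}u_l=E_{m-1}u,\qquad w_m=\max_{0\leq q\leq m}|U_q|,\qquad h_m=\frac{U_m}{w_m}\,v_m,
\]
with the convention $0/0=0$. Then $h_0=0$. For $m\geq1$, the factor $U_m/w_m$ has modulus at most one and is constant on the dyadic cubes of side $2^{1-m}$, so $D_mh_m=h_m$. Consequently $h=\sum_mh_m$ satisfies $\|h\|_2\leq1$ and $E_mh=h_0+\dots+h_m$. Summation by parts gives
\[
\sum_{l<m}u_lv_m=\sum_{m=0}^Mw_mh_m=w_ME_Mh-\sum_{m=0}^{M-1}(w_{m+1}-w_m)E_mh.
\]
Since $w_m$ is non-negative and non-decreasing in $m$, we obtain the pointwise bound
\[
\Big|\sum_{l<m}u_lv_m\Big|\leq2w_M\sup_m|E_mh|\leq2\sup_l|E_lu|\,\sup_m|E_mh|.
\]
By \eqref{doob}, the right-hand side has integral at most $8\|u\|_2\|h\|_2\leq8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangle}]
The terms with $k=0$ add up to $T_a^{\varphi_1}(f_0)\,T_b^{\varphi_2}(g_1+\dots+g_N)$. Since $\|g_1+\dots+g_N\|_2\leq\|g\|_2$, this product obeys the required bound by Theorem \ref{linear}.

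For the other terms, let $F_k=T_a^{\varphi_1}(f_k)$ and $G_k=T_b^{\varphi_2}(g_k)$ when $1\leq k\leq N$, and let $F_k=G_k=0$ for all other integers $k$. For $r,s\in\Z$ put $u_l^r=D_lF_{l-r}$ and $v_m^s=D_mG_{m-s}$. Lemma \ref{scale} and \eqref{orth} give
\[
\sum_l\|u_l^r\|_2^2\lesssim2^{-|r|}\|f\|_2^2\qquad\text{and}\qquad\sum_m\|v_m^s\|_2^2\lesssim2^{-|s|}\|g\|_2^2.
\]
In particular, the expansions $F_k=\sum_ru^r_{k+r}$ and $G_j=\sum_sv^s_{j+s}$ converge absolutely in $L^2$, so they may be multiplied out in $L^1$. With $l=k+r$ and $m=j+s$, the condition $k<j$ becomes $m-l>s-r$. Therefore, by Lemma \ref{martingale},
\begin{align*}
\Big\|\sum_{k<j}F_kG_j\Big\|_1&\leq\sum_{r,s\in\Z}\Big\|\sum_{m-l>s-r}u_l^rv_m^s\Big\|_1\\
&\lesssim\sum_{r,s\in\Z}(8+|s-r|)\,2^{-(|r|+|s|)/2}\|f\|_2\|g\|_2\lesssim\|f\|_2\|g\|_2.
\end{align*}
This proves Theorem \ref{triangle}, and with it Theorem \ref{main}.
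\end{proof}

We remark that the same argument proves Theorem \ref{main} for the larger classes $S^0_{1,\delta}(n,2)$ with $0\leq\delta<1$. The estimate in Lemma \ref{freeze} uses no $x$-derivatives of $\sigma$, and now $b\in S^0_{1,\delta}(n,1)$. If $\mathcal A^m$ is defined using $S^m_{1,\delta}(n,1)$, the only change in the proof of Lemma \ref{scale} is that $c_0\in\mathcal A^{\delta-1}$, so that $\|V_0\|_2\lesssim2^{-(1-\delta)k}\|f_k\|_2$. The lemma then holds with the factor $2^{-\varepsilon|l-k|}$, where $\varepsilon=\min\{1/2,1-\delta\}$, and the final series in $r$ and $s$ still converges.

\end{document}
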